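\documentclass[a4paper, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Orb}{\operatorname{Orb}}
\newcommand{\dOrb}{\operatorname{\partial Orb}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\rs}{\mathrm{rs}}
\newcommand{\corr}{\mathrm{corr}}
\newcommand{\mbX}{\mathbb{X}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mfm}{\mathfrak{m}}

\begin{document}

\title{A Short Proof of Mihatsch's Arithmetic Transfer Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
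\maketitle

\section{Introduction}
The Arithmetic Fundamental Lemma of W. Zhang \cite{zhang} expresses intersection numbers on unitary Rapoport--Zink spaces as derivatives of orbital integrals. In \cite{mihatsch}, A. Mihatsch proves a variant for $n=2$ which allows a ramified quadratic extension and quasi-canonical lifts of arbitrary level. His proof rests on the formula of Gross and Keating for deformation lengths. In this note we give a proof in which no deformation length is ever computed. We begin with the statement.

Let $E/F$ be a quadratic extension of $p$-adic fields, $p\neq 2$, with conjugation $a\mapsto\bar a$, norm $N$ and norm one group $E^1$. Let $\pi$ be a uniformizer of $F$, let $v$ be the valuation on $E$ with $v(\pi)=1$, and put $|\cdot|=q^{-v(\cdot)}$, where $q$ is the residue cardinality of $F$. We write $\mcO_n=\mcO_F+\pi^n\mcO_E$ for $n\geq0$. We denote by $\eta$ the quadratic character of $F^\times$ attached to $E/F$, and also a fixed extension of it to a smooth character of $E^\times$.

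An element $h\in E^\times$ acts on $GL_2(E)$ through conjugation by $\diag(h,1)$. A matrix $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ is \emph{regular semi-simple} (rs) if $bc\neq0$, and then its transfer factor is $\omega(\gamma)=\eta(c)$. Two such matrices \emph{match} if they lie in one $E^\times$-orbit. Let $S(F)=\{\gamma\in GL_2(E)\mid\gamma\bar\gamma=1\}$ and, for $\varepsilon\in F^\times$, let $U^\varepsilon\subset GL_2(E)$ be the unitary group of the hermitian form $\diag(\varepsilon,1)$. For $f\in C_c^\infty(S(F))$, $\gamma\in S(F)_\rs$ and for $\varphi\in C_c^\infty(U^\varepsilon)$, $\delta\in U^\varepsilon$, put
$$\Orb_\gamma(f,s)=\int_{F^\times}f(h^{-1}\gamma h)\eta(h)|h|^s\,dh,\qquad
\Orb_\delta(\varphi)=\int_{E^1}\varphi(h^{-1}\delta h)\,dh.$$
The Haar measures give volume $1$ to $\mcO_F^\times$ and to $E^1$. The value and the derivative of the first integral at $s=0$ are written $\Orb_\gamma(f)$ and $\dOrb_\gamma(f)$.

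Let $\breve F\subset\breve E$ be the completed maximal unramified extensions of $F$ and $E$. Over their residue field, let $\mbX$ be the formal $\mcO_F$-module of dimension $1$ and height $2$. Its endomorphism ring is the maximal order $\mcO_D$ of the quaternion division algebra $D/F$, whose reduced norm we also call $N$. The canonical lift of $\mbX$ provides an embedding $E\subset D$, and $D=E\oplus D^-$ with $D^-=\{z\in D\mid za=\bar az\text{ for all }a\in E\}$.

Fix quasi-canonical lifts $X$ and $Y$ of $\mbX$ of levels $i,j\geq 0$ (see Section \ref{qc}). They are defined over the ring of integers $A$ of a finite extension of $\breve E$, and $e$ denotes the ramification index of $A$ over $\mcO_{\breve F}$. Put
$$L=\begin{cases}E&\text{if $E/F$ is unramified and $i+j$ is odd,}\\ D^-&\text{otherwise,}\end{cases}
\qquad
G=\left\{g\in\begin{pmatrix}E&L\\L&E\end{pmatrix}\ \middle|\ g^*g=1\right\},$$
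where $*$ is transposition combined with the standard involution of $D$. Thus $G$ is the group of $E$-linear quasi-isogenies of $\mbX\times\mbX$ (if $L=E$) or of $\mbX\times\overline{\mbX}$ (if $L=D^-$) that respect the product polarization; the bar indicates the conjugate $\mcO_E$-action. For $g\in G$, we write $\Int(g)$ for the length of the largest closed subscheme of $\Spf A$ over which $g$ lifts to an automorphism of $X\times Y$.

Choose any $0\neq\varpi\in L$, put $\varepsilon=N(\varpi)$, and choose any $\varepsilon'\in F^\times$ with $\eta(\varepsilon')=-\eta(\varepsilon)$. The two unitary groups of the problem are $U=U^\varepsilon$ and $U'=U^{\varepsilon'}$. Conjugation by $\diag(\varpi,1)$ is an isomorphism
\begin{equation}\label{GU}
U\overset{\sim}{\longrightarrow}G,\qquad
\begin{pmatrix}a&b\\c&d\end{pmatrix}\longmapsto\begin{pmatrix}\varpi a\varpi^{-1}&\varpi b\\c\varpi^{-1}&d\end{pmatrix},
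\end{equation}
through which matching is defined for elements of $G$. Let $K_{i,j}\subset U'$ be the stabilizer of $\mcO_i\oplus\mcO_j$. A function $f\in C_c^\infty(S(F))$ is a \emph{transfer} of the pair $(e\cdot1_{K_{i,j}},0)$ on $(U',U)$ if, for all $\gamma\in S(F)_\rs$,
$$\omega(\gamma)\Orb_\gamma(f)=\begin{cases}\Orb_\delta(e\cdot1_{K_{i,j}})&\text{if $\gamma$ matches }\delta\in U',\\0&\text{if $\gamma$ matches an element of }U.\end{cases}$$
We prove the following two results, which are \cite[Theorems 1.1 and 1.2]{mihatsch}.

\begin{thm}\label{first}
The length $\Int(g)$ is finite whenever $g\in G$ matches some $\gamma\in S(F)_\rs$. The pair $(e\cdot1_{K_{i,j}},0)$ has a transfer $f$ such that, for all such $\gamma$ and $g$,
$$\omega(\gamma)\dOrb_\gamma(f)=\Int(g)\cdot\log q.$$
\end{thm}

\begin{thm}[Arithmetic transfer identity]\label{second}
Let $f$ be any transfer of $(e\cdot1_{K_{i,j}},0)$. Then one can find $f_\corr\in C_c^\infty(S(F))$ such that, whenever $\gamma\in S(F)_\rs$ matches $g\in G$,
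$$\omega(\gamma)\dOrb_\gamma(f)=\big[\Int(g)+\omega(\gamma)\Orb_\gamma(f_\corr)\big]\cdot\log q.$$
\end{thm}

\begin{rmk}
In \cite{mihatsch} the unitary groups are called $U_0$ and $U_1$, according to whether their parameter is a norm or not. If $L=E$, then $(U,U')=(U_0,U_1)$. If $L=D^-$, then $-\varepsilon=\varpi^2$ is not a norm, so $(U,U')=(U_1,U_0)$ provided that $\eta(-1)=1$. These are the two cases listed in loc.\ cit. If $\eta(-1)=-1$, the two labels have to be exchanged for the isomorphism $G\cong U_1$ stated there to hold. Our formulation does not depend on the labels.
\end{rmk}

The proof in \cite{mihatsch} first determines all deformation lengths of homomorphisms $X\to Y$. Following \cite[Section 7]{kudlarapoport}, it deduces them from the theorem of Gross and Keating \cite{gross,keating}, from \cite[Lemma 3.6]{rapoport}, and from the valuations of the moduli of quasi-canonical lifts. It then classifies orbital integrals and their derivatives by germ expansions, proves the existence of smooth transfer, and compares the logarithmic singularities of the two sides. The formulas of Gross and Keating also enter the related low rank identities of \cite{RSZ1,RSZ2}. A second proof of Keating's theorem, due to Q. Li \cite{li}, relies on an intersection formula for CM cycles on Lubin--Tate spaces.

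We keep the comparison of singularities and replace the two ingredients. On the geometric side, we only show that composition with an endomorphism $\theta$ of $Y$ increases a large deformation length by $e\,v(\theta)$. This needs nothing about $\theta$ except its linear term. Together with a Galois symmetry, it gives the singularity of $\Int(g)$. On the analytic side, we write $S(F)$ as a family of hyperbolas $xy=t$. Away from $x=y=0$, it is covered by two charts on which orbital integration is integration over a direct factor. We can then write down $f$ and $f_\corr$ directly, see \eqref{f} and \eqref{fcorr}, without a classification of orbital integrals or a general transfer theorem. The only results we quote are the three basic facts in Section \ref{qc}.

Several of the ideas have earlier sources. The estimate in Lemma \ref{scaling} is the one behind Drinfeld's rigidity lemma \cite[Section 1.1]{katz}, and finer recursions of the same kind occur in \cite{gross,keating,rapoport}. The Galois action on quasi-canonical lifts goes back to \cite{gross}; see also \cite[Section 2]{li}. The principle that only the singular part of a multiplicity matters is familiar from the Gross--Zagier formula, see \cite[Chapter 8]{YZZ} and \cite[Section 10.4]{qiu}. Our two uses of translates of test functions are adapted from \cite[Lemma 3.3 and Proposition 3.4]{mihatsch}, and Lemma \ref{charts}\,a) is what remains of the germ expansion.

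Section 2 treats deformation lengths and Section 3 treats orbital integrals. The two are compared in Section 4.

\section{Lifting homomorphisms between quasi-canonical lifts}
The aim of this section is Proposition \ref{asymptotic}, which takes the place of the Gross--Keating formula. Let $\mfm$ be the maximal ideal of $A$. We regard lifts of $\mbX$ as formal $\mcO_F$-module laws that reduce to $\mbX$ modulo $\mfm$.

\subsection{Quasi-canonical lifts}\label{qc}
We use the following standard facts.
\begin{enumerate}
\item[(F1)] The canonical lift $Z$ of $\mbX$ is the Lubin--Tate module of $E$, taken over $\mcO_{\breve E}$. Its endomorphism ring, over any $A$, is $\mcO_E$. For every $u\in\mcO_E^\times$, some element of the absolute Galois group of $\breve E$ acts as $u$ on the torsion points of $Z$. See \cite{lubintate,gross}.
\item[(F2)] A quasi-canonical lift of level $n$ has endomorphism ring $\mcO_n\subset\mcO_D$. By its construction, it is the target of an isogeny from $Z$ which reduces to $\Pi^n$. Here $\Pi$ is a fixed uniformizer of $D$, lying in $E$ if $E/F$ is ramified and in $D^-$ if $E/F$ is unramified. See \cite{gross,wewers}.
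\item[(F3)] Given two lifts of $\mbX$ to $A$, an element of $\mcO_D$ has at most one lift to a homomorphism of the underlying formal groups over $A/\mfm^n$. The condition that it lifts is represented by a closed subscheme of $\Spf A$. See \cite[Section 1.1]{katz} and \cite[Proposition 2.9]{RZ}.
\end{enumerate}
Let $\alpha:Z\to X$ and $\beta:Z\to Y$ be the isogenies from (F2). The case distinction in the definition of $L$ says precisely that
\begin{equation}\label{L}L=\Pi^jD^-\Pi^{-i}.\end{equation}

\subsection{Deformation lengths}
For $x\in\mcO_D$, let $\ell(x)=\ell_{X,Y}(x)\geq1$ be the supremum of all $n$ such that $x$ lifts to a homomorphism $X\to Y$ over $A/\mfm^n$. For $x\in D\setminus\mcO_D$, put $\ell(x)=0$. By the uniqueness in (F3), lifts are automatically $\mcO_F$-linear, and $\ell(x)=\infty$ if and only if $x$ lifts over $A$. Clearly $\ell$ is invariant under multiplication by $\mcO_F^\times$ and under addition of elements that lift over $A$.

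\begin{lem}\label{scaling}
Let $x\in\mcO_D$, let $0\neq\theta\in\mcO_j=\End(Y)$ and put $k=e\,v(\theta)$. Then $\ell(\theta x)\geq\min\{\ell(x)+k,\,2\ell(x)\}$. If $\ell(x)>k$, then $\ell(\theta x)=\ell(x)+k$.
\end{lem}
\begin{proof}
For a power series $r$ over $A$, let $w(r)$ be the least $\mfm$-adic valuation of a coefficient. For $\phi\in TA[[T]]$ put
$$\partial\phi=\phi(T_1+_XT_2)-_Y\phi(T_1)-_Y\phi(T_2).$$
Then $\ell(x)$ is the supremum of $w(\partial\phi)$ over all $\phi$ that reduce to $x$. We view $\theta$ as a series $\theta_1T+\cdots$ over $A$, so that $\partial(\theta\circ\phi)=\theta(\partial\phi)$. The map $\theta\mapsto\theta_1$ extends to an $F$-embedding of $E$, so $w(\theta_1)=k$. Every series $r$ without constant term satisfies
\begin{equation}\label{linear}\theta(r)\equiv\theta_1r\mod\mfm^{2w(r)}.\end{equation}

We may assume that $n=\ell(x)$ is finite. Choose $\phi$ reducing to $x$ with $w(\partial\phi)=n$. By \eqref{linear}, $w(\partial(\theta\circ\phi))\geq\min\{n+k,2n\}$. This is the first claim.

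Now let $n>k$, and suppose that some $\psi$ reducing to $\theta x$ has $w(\partial\psi)>n+k$. Modulo $\mfm^{n+k}$, both $\psi$ and $\theta\circ\phi$ are homomorphisms that lift $\theta x$, so they agree. Hence $\psi-_Y\theta\circ\phi=\theta_1r$ with $w(r)\geq n$. The series $\phi'=\phi+_Yr$ is congruent to $\phi$ modulo $\mfm^n$, so $w(\partial\phi')=n$ by the maximality of $n$. As $2n>n+k$, \eqref{linear} gives $w(\partial(\theta\circ\phi'))=n+k$. But \eqref{linear} also gives
$$\theta\circ\phi'=\theta\circ\phi+_Y\theta(r)\equiv\psi\mod\mfm^{2n},$$
and therefore $w(\partial(\theta\circ\phi'))>n+k$. This is a contradiction.
\end{proof}

\begin{prop}\label{asymptotic}
For $0\neq x\in L$, the length $\ell(x)$ is finite and depends only on $N(x)$. The difference $\ell(x)-\frac e2v(N(x))$ is constant for all such $x$ close enough to $0$.
\end{prop}
\begin{proof}
By \eqref{L} we can write $x=\Pi^jz\Pi^{-i}$ with $0\neq z\in D^-$.

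\emph{Finiteness.} If $x$ had a lift $\phi$ over $A$, then $z$ would be the reduction of the quasi-endomorphism $\beta^{-1}\phi\alpha$ of $Z$. This is impossible because $z\notin E$.

\emph{Dependence on the norm.} By (F3), an extension of $A$ multiplies $\ell$ by its ramification index. So for this step we may assume that $A[1/p]$ is Galois over $\breve E$. Given $u\in\mcO_E^\times$, choose a Galois element $\tau$ as in (F1). Applying $\tau$ to the coefficients of a power series does not change its reduction, so $\ell_{X,Y}=\ell_{X^\tau,Y^\tau}$. The isogenies $\alpha:Z\to X$ and $\alpha^\tau\circ u:Z\to X^\tau$ have the same kernel, as one checks on torsion points. They thus differ by an isomorphism $X\cong X^\tau$, which reduces to $\Pi^iu\Pi^{-i}$. Likewise $\Pi^ju\Pi^{-j}$ lifts to an isomorphism $Y\cong Y^\tau$. Hence
$$\ell(x)=\ell_{X^\tau,Y^\tau}(x)=\ell(\Pi^ju^{-1}zu\Pi^{-i})=\ell\big(\Pi^j(\bar u/u)z\Pi^{-i}\big).$$
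The elements of $D^-$ with the same norm as $z$ are the $\zeta z$ with $\zeta\in E^1$. Since $p\neq2$, at least one of the two elements $u=1\pm\bar\zeta$ is a unit, and it satisfies $\bar u/u=\pm\zeta$. The sign does not affect $\ell$.

\emph{Behavior near $0$.} Put $m=e(j+1)$. The first part of Lemma \ref{scaling} gives $\ell(\pi x)\geq\ell(x)+1$ on $\mcO_D$, so $\ell>m$ on $\pi^m\mcO_D$. Let $x\in\pi^m\mcO_D$ and let $a\in E$ with $0\leq v(a)\leq1$. We compute $\ell(\pi^jax)$ in two ways by the second part of the lemma, taking $\theta=\pi^j$ and $\theta=\pi^ja$:
$$\ell(ax)+ej=\ell(\pi^jax)=\ell(x)+ej+e\,v(a).$$
By iteration, $\ell(ax)=\ell(x)+\frac e2v(N(a))$ for all nonzero $a\in\mcO_E$. It remains to take for $x$ a generator of the $\mcO_E$-module $L\cap\pi^m\mcO_D$.
\end{proof}

Since $L$ is symmetric in $i$ and $j$, the proposition applies to $\ell_{Y,X}$ as well.

\section{The analytic side}
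In this section we express all orbital integrals as functions on one space of invariants.

\subsection{Invariants}
Let $\mcB=E\times E^1$. For a point $\xi=(a,\Delta)\in\mcB$ we put
$$d=\Delta\bar a,\qquad t=1-N(a).$$
The \emph{invariant} of a matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ in $S(F)$, $U$ or $U'$ is the point $(a,ad-bc)\in\mcB$. Expressing the inverse of a matrix through its adjugate, one finds that the elements with invariant $\xi$ are exactly the matrices with diagonal $(a,\Delta\bar a)$ whose other entries satisfy
\begin{align}
b&=-\Delta\bar b,\quad c=-\Delta\bar c,\quad b\bar c=t&&\text{for }S(F),\label{eqS}\\
c&=-\varepsilon\Delta\bar b,\quad\varepsilon N(b)=t&&\text{for }U,\label{eqU}
\end{align}
and \eqref{eqU} with $\varepsilon'$ in place of $\varepsilon$ for $U'$. In each case $bc=-\Delta t$. So an element is regular semi-simple if and only if $t\neq0$, and two such elements match if and only if they have the same invariant. We have $\mcB=\mcB_+\sqcup\mcB_0\sqcup\mcB_-$, where
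$$\mcB_0=\{t=0\},\qquad\mcB_\pm=\{t\neq0,\ \eta(\varepsilon t)=\pm1\}.$$
The regular semi-simple elements of $U\cong G$ map onto $\mcB_+$, and those of $U'$ map onto $\mcB_-$. Since $N:E^\times\to F^\times$ is open, $\mcB_0$ lies in the closure of both $\mcB_+$ and $\mcB_-$.

\subsection{Orbital integrals on $S(F)$}
Choose a continuous function $z:E^1\to E^\times$ of $\Delta$ with $z=-\Delta\bar z$. For instance, take $z=1-\Delta$ where this is a unit and $z=z_0(1+\Delta)$ elsewhere, for a fixed $z_0\neq0$ with $\bar z_0=-z_0$. The first two equations of \eqref{eqS} say that $b=xz$ and $c=y/\bar z$ with $x,y\in F$. In these coordinates,
$$S(F)=\{(\xi,x,y)\in\mcB\times F\times F\mid xy=t\},\qquad h^{-1}(\xi,x,y)h=(\xi,x/h,yh).$$
The open sets $S_x=\{x\neq0\}$ and $S_y=\{y\neq0\}$ are identified with $\mcB\times F^\times$ by $(\xi,x)$ and $(\xi,y)$, respectively. Their union omits only the diagonal matrices.

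For $f\in C_c^\infty(S(F))$, define a function on $\mcB\setminus\mcB_0$ by
$$I(f,s)(\xi)=\int_{F^\times}(\omega f)(\xi,t/h,h)\,|h|^s\,dh.$$
Let $I(f)$ and $\partial I(f)$ be its value and derivative at $s=0$. For $\gamma=(\xi,x,y)\in S(F)_\rs$ we have $\omega(h^{-1}\gamma h)=\eta(h)\omega(\gamma)$, so $\omega(\gamma)\Orb_\gamma(f,s)=|y|^{-s}I(f,s)(\xi)$. It follows that
\begin{equation}\label{orbI}
\omega(\gamma)\Orb_\gamma(f)=I(f)(\xi),\qquad\text{and}\qquad\omega(\gamma)\dOrb_\gamma(f)=\partial I(f)(\xi)\ \text{ if }I(f)(\xi)=0.
\end{equation}

\begin{lem}\label{charts}
\emph{a)} If $f\in C_c^\infty(S_y)$, then $I(f)$ extends to an element of $C_c^\infty(\mcB)$. If $f\in C_c^\infty(S_x)$, then $\eta(\varepsilon t)I(f)$ does.\smallskip\\
\emph{b)} For $\psi\in C_c^\infty(\mcB)$ and $n\in\mathbb Z$, the functions
$$\psi_n=\psi(\xi)\,\eta(c)^{-1}\,1_{\{v(y)=n\}},\qquad\psi^\dagger=\psi(\xi)\,\eta(\varepsilon\bar b)\,1_{\{v(x)=0\}}$$
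lie in $C_c^\infty(S(F))$ and satisfy $I(\psi_n,s)=q^{-ns}\psi$ and $I(\psi^\dagger,s)=\eta(\varepsilon t)|t|^s\psi$.
\end{lem}
\begin{proof}
On $S(F)_\rs$ we have $\omega=\eta(c)=\eta(\varepsilon t)\eta(\varepsilon\bar b)^{-1}$. Here $\eta(c)$ is locally constant on all of $S_y$, and $\eta(\varepsilon\bar b)$ is locally constant on all of $S_x$. So each function in a) is obtained by integrating an element of $C_c^\infty(\mcB\times F^\times)$ over $F^\times$; in the second case one substitutes $h\mapsto t/h$. In b), the supports are compact open subsets of the two charts. The integrands are constant on $\pi^n\mcO_F^\times$ and on $t\mcO_F^\times$, respectively, with the stated values, and they vanish elsewhere.
\end{proof}

\subsection{Transfer}
Let $\Omega\subset\mcB$ be the compact open set where $a\in\mcO_i$ and $d\in\mcO_j$.

\begin{lem}\label{unitary}
There is a function $\Phi\in C_c^\infty(\mcB)$ such that $\Orb_\delta(e\cdot1_{K_{i,j}})=\Phi(\xi)$ for all $\delta\in U'$, where $\xi$ is the invariant of $\delta$. On $\mcB_0$ it agrees with $e\cdot1_\Omega$.
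\end{lem}
\begin{proof}
The function $\delta\mapsto\Orb_\delta(e\cdot1_{K_{i,j}})$ lies in $C_c^\infty(U')$ because $E^1$ is compact. By \eqref{eqU}, the map $U'\to\mcB$ is proper and its nonempty fibers are the $E^1$-orbits. So the function descends to a locally constant, compactly supported function on the image. The image is closed, so this function extends to an element of $C_c^\infty(\mcB)$. The fiber over $\xi\in\mcB_0$ is the single matrix $\diag(a,d)$, with $a,d\in E^1$, and it lies in $K_{i,j}$ if and only if $\xi\in\Omega$.
\end{proof}

We fix such a $\Phi$. By \eqref{orbI}, $f$ is a transfer of $(e\cdot1_{K_{i,j}},0)$ if and only if
\begin{equation}\label{transfer}
I(f)=0\ \text{ on }\mcB_+\qquad\text{and}\qquad I(f)=\Phi\ \text{ on }\mcB_-.
\end{equation}

\section{The arithmetic transfer identity}
\subsection{The singularity of $\Int(g)$}

\begin{prop}\label{singularity}
Let $P\in C_c^\infty(\mcB)$ agree with $\frac e2\cdot1_\Omega$ on $\mcB_0$. Then there is a $\Psi\in C_c^\infty(\mcB)$ such that every $g\in G\cong U$ with invariant $\xi\in\mcB_+$ satisfies
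$$\Int(g)=v(t)P(\xi)+\Psi(\xi).$$
In particular, $\Int(g)$ is finite.
\end{prop}
\begin{proof}
The function $P-\frac e2\cdot1_\Omega$ vanishes near $\mcB_0$, so its product with $v(t)$ lies in $C_c^\infty(\mcB)$. We may therefore assume that $P=\frac e2\cdot1_\Omega$.

The matrix $g$ lifts to an endomorphism of $X\times Y$ if and only if its four entries lift. Such a lift is an automorphism, because its reduction has the integral inverse $g^*$. By \eqref{GU} and \eqref{eqU}, both off-diagonal entries of $g$ are elements of $L$ of norm $t$. Hence
$$\Int(g)=\min\{\mu(\xi),\lambda(t)\},$$
where
$$\mu(\xi)=\min\{\ell_{X,X}(\varpi a\varpi^{-1}),\,\ell_{Y,Y}(d)\},\qquad\lambda(t)=\min\{\ell_{Y,X}(\varpi b),\,\ell_{X,Y}(c\varpi^{-1})\}.$$

The function $\mu$ is defined on all of $\mcB$. It is locally constant, since $\End(X)=\mcO_i$ and $\End(Y)=\mcO_j$ are open in $E$. As $\varpi a\varpi^{-1}$ is $a$ or $\bar a$, it is infinite exactly on $\Omega$, and it vanishes outside the compact set $\mcO_E\times E^1$.

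By Proposition \ref{asymptotic}, $\lambda$ is a well-defined finite function on $\varepsilon N(E^\times)$, and $\lambda(t)=\frac e2v(t)+C$ near $0$ for some constant $C$. It is locally constant, being invariant under the open group of squares in $\mcO_F^\times$. We extend it to the rest of $F^\times$ by the formula $\frac e2v(t)+C$.

Now define $\Psi=\min\{\mu,\lambda(t)\}-\frac e2v(t)1_\Omega$ on $\mcB\setminus\mcB_0$. This function is locally constant and vanishes outside $\mcO_E\times E^1$. Near a point of $\mcB_0\cap\Omega$ it equals $C$. Near a point of $\mcB_0\setminus\Omega$ it equals $\mu$, because $\lambda(t)\to\infty$ as $t\to0$. So $\Psi$ extends to an element of $C_c^\infty(\mcB)$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{first}]
Apply Proposition \ref{singularity} to $P=\frac12\Phi$. This gives the finiteness of $\Int(g)$ and a function $\Psi$. In the notation of Lemma \ref{charts}\,b), put
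\begin{equation}\label{f}
f=\tfrac12(\Phi_0-\Phi^\dagger)+\Psi_0-\Psi_1.
\end{equation}
Then
$$I(f,s)=\tfrac12\big(1-\eta(\varepsilon t)|t|^s\big)\Phi+(1-q^{-s})\Psi.$$
Setting $s=0$ gives \eqref{transfer}. On $\mcB_+$, the derivative at $s=0$ is $\big(\frac12v(t)\Phi+\Psi\big)\log q=\Int(g)\log q$. We conclude by \eqref{orbI}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Choose $\nu\in F^\times$ with $\eta(\nu)=-1$ and replace $f(\gamma)$ by $\frac12\big(f(\gamma)-f(\nu^{-1}\gamma\nu)\big)$. This multiplies $\Orb_\gamma(f,s)$ by $\frac12(1+|\nu|^{-s})$. So it preserves $\Orb_\gamma(f)$, and it preserves $\dOrb_\gamma(f)$ over $\mcB_+$, where $\Orb_\gamma(f)=0$. We may thus assume that $f$ vanishes on the diagonal matrices. Then $f=f_x+f_y$ with
$$f_x=f\cdot1_{\{|x|>|y|\}}\in C_c^\infty(S_x),\qquad f_y=f\cdot1_{\{|x|\leq|y|\}}\in C_c^\infty(S_y).$$
By Lemma \ref{charts}\,a), $I(f_y)=P$ and $I(f_x)=\eta(\varepsilon t)Q$ with $P,Q\in C_c^\infty(\mcB)$. Condition \eqref{transfer} says that $P+Q=0$ on $\mcB_+$ and that $P-Q=\Phi$ on $\mcB_-$. By continuity both equations hold on $\mcB_0$, so $P=\frac12\Phi=\frac e2\cdot1_\Omega$ there. Let $\Psi$ be the function that Proposition \ref{singularity} attaches to this $P$, and put
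\begin{equation}\label{fcorr}
f_\corr=v(x)f_x-v(y)f_y-\Psi_0.
\end{equation}
This lies in $C_c^\infty(S(F))$, since $v(x)$ is locally constant on $S_x$ and $v(y)$ is locally constant on $S_y$.

Differentiating $I(f,s)$ at $s=0$ multiplies the integrand by $-v(y)\log q$. From $xy=t$ we get $-v(y)f=f_\corr+\Psi_0-v(t)f_x$ on $S(F)_\rs$. On $\mcB_+$, where $I(f_x)=-P$, it follows that
$$\frac{\partial I(f)}{\log q}=I(f_\corr)+\Psi+v(t)P=I(f_\corr)+\Int(g).$$
By \eqref{orbI}, this is the asserted identity.
\end{proof}

\begin{rmk}
The function $e\cdot1_{K_{i,j}}$ entered only through Lemma \ref{unitary}. Hence both proofs apply verbatim to any element of $C_c^\infty(U')$ with the same restriction to the diagonal matrices. This recovers \cite[Proposition 4.6]{mihatsch}.
\end{rmk}

\end{document}
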